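# Online Metric Correlation Clustering: The Deterministic Competitive Ratio Lies Between 7/3 and 4.562

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Moseley and Newman gave a deterministic 108048-competitive algorithm for online correlation clustering with metric weights. They asked for a small constant and for lower bounds. We give a deterministic algorithm with competitive ratio $(5+\sqrt{17})/2<4.562$, and a polynomial-time version with ratio $5.6$. We also prove that no deterministic algorithm is $7/3$-competitive and that no randomized algorithm has ratio below $1+2/\sqrt3>2.154$. This determines the optimal deterministic ratio within a factor of two.

## 1. Introduction

Points $v_1,\dots,v_n$ of a pseudometric $d$ with values in $[0,1]$ arrive in adversarial order. Each point reveals its distances to the earlier points. It must then be placed irrevocably in an existing cluster or in a new one. A pair $u,v$ costs $d(u,v)$ if it is clustered together and $1-d(u,v)$ otherwise. This is correlation clustering [2] with probability and triangle-inequality constraints, and it includes consensus clustering [5].

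An algorithm is *$c$-competitive* if its (expected) cost is at most $c\cdot\mathrm{OPT}+O(1)$. Our upper bounds need no additive term.

**Previous results.** Without the triangle inequality, the optimal ratio is $\Theta(n)$ already for $0/1$ weights [9]. For metric weights, Davies, Moseley and Newman [3] gave the first constant-competitive algorithm, with ratio $108048$. To our knowledge this is the best previous bound, and no nontrivial lower bound has been published. Azgor et al. [1] recently obtained ratio $1.21+\varepsilon$ for consensus clustering, but they allow each point to be reassigned $O(\log n)$ times. For irrevocable assignments they rely on [3].

**New results.** Write $\mu(r)=\min\{r,1-r\}$. Every clustering pays at least $\mu(d(u,v))$ for the pair $u,v$.

**Theorem 1.** *Let $c=(5+\sqrt{17})/2<4.562$. There is a deterministic online algorithm in which, for every $t$, the pairs $v_iv_t$ with $i<t$ cost at most*
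$$c\sum_{i<t}\mu(d(v_i,v_t))$$
*in total. In particular, the algorithm is $c$-competitive at all times.*

**Theorem 2.** *The same guarantee holds with $c=5.6$ for a deterministic algorithm that runs in polynomial time on rational inputs.*

**Theorem 3.**

*(a) No deterministic online algorithm is $7/3$-competitive, even on the line with distance $\min\{1,|x-y|\}$.*

*(b) No randomized online algorithm is $c$-competitive against an oblivious adversary for any $c<1+2/\sqrt3$.*

The lower bounds hold regardless of running time. We do not claim that the algorithm of Theorem 1 runs in polynomial time. The exact optimal ratios remain open.

**Approach.** We track every location at which a point could arrive next. A location is *needy* if a point arriving there could not afford to be a singleton. Needy locations form small, well-separated groups. The algorithm keeps one open cluster for each group and closes it when the group disappears. The main difficulty is that a group can drift far from the early members of its cluster. An interpolation inequality (Lemma 5) controls this drift.

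The idea that cluster centers must move is from [3]. Opening a cluster when an accumulated quantity crosses zero is in the spirit of primal-dual online facility location [4].

## 2. Slack, sites and groups

We prove Theorems 1 and 2 together, using an *exact* and a *relaxed* version of one algorithm. Put
$$L=c+1,\qquad T=L/2,\qquad m=T-1,\qquad \kappa=m/T .$$

| version | $L$ | $T$ | $m$ | $\kappa$ |
|---|---|---|---|---|
| exact (Theorem 1) | $5.5615\ldots$ | $2.7807\ldots$ | $1.7807\ldots$ | $0.6403\ldots$ |
| relaxed (Theorem 2) | $6.6$ | $3.3$ | $2.3$ | $23/33$ |

In the exact version $L^2-7L+8=0$, which says that $\kappa(L-4)=1$. Both versions satisfy
$$2<T<4,\qquad 1<1/\kappa<2,\qquad 1/\kappa\le\min\{m,\,L-4\}. \tag{1}$$

Rescale distances by $|uv|=L\,d(u,v)$. For real $z$ define
$$a(z)=\min\{z-1,\ \kappa(L-z)\},\qquad b(z)=\min\{\kappa z,\ L-1-z\}.$$
If $z=Lr$, then $a(z)=c\mu(r)-(1-r)$ and $b(z)=c\mu(r)-r$. So $a$ is the unused budget of a separated pair, and $b$ is that of a pair clustered together. Both functions are concave and 1-Lipschitz. Also
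$$a(T)=b(T)=m,\qquad b(z)-a(z)=1-z/T .$$

### Locations and slack

Let $V_t=\{v_1,\dots,v_t\}$ and $V=V_n$. A *location* is a Katětov function [8], that is, a map $x:V\to[0,L]$ with
$$|x(v)-x(v')|\le |vv'|\le x(v)+x(v')\qquad\text{for all } v,v'\in V.$$
The locations form a compact metric space $X$ under $|xy|=\max_v|x(v)-y(v)|$. We identify $v\in V$ with its distance function, so that $|xv|=x(v)$.

For $C\subseteq V$, let $\gamma_x(v)=b(|xv|)$ if $v\in C$, and $\gamma_x(v)=a(|xv|)$ otherwise. At a real time $\tau=t-1+s$ with $s\in[0,1]$, the *slack* of $x$ is
$$G^C_\tau(x)=\sum_{i<t}\gamma_x(v_i)+s\,\gamma_x(v_t).$$
Theorems 1 and 2 assert that $G^C_{t-1}(v_t)\ge0$, where $C$ is the cluster of $v_t$.

### Sites

The algorithm optimizes over a compact set $Y$ of *sites*. Each site $y$ has a position in $X$, also written $y$, and a *score* $\sigma_y(v)$ for every $v\in V$. Distances and slacks of sites refer to their positions.

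*Exact version.* Take $Y=X$ and $\sigma_y(v)=a(|yv|)$.

*Relaxed version.* We double the variables, following Hochbaum, Megiddo, Naor and Tamir [7]. Consider pairs of 1-Lipschitz functions $y^+,y^-:V\to[0,L]$ with $y^+(v)+y^-(v')\ge|vv'|$ for all $v,v'$. The position and scores of such a pair are
$$y=\tfrac12(y^++y^-)\in X,\qquad \sigma_y(v)=\tfrac12\big(a(y^+(v))+a(y^-(v))\big).$$
Let $Y_i$ be the polytope of pairs satisfying
$$y^+(v_i)\le1,\qquad y^-(v_i)\le 1,\qquad y(v_j)\ge1\ \text{ for all }j<i,$$
and let $Y=\bigcup_iY_i$. For $y\in Y_i$, both $y^+(v)$ and $y^-(v)$ are within $1$ of $|v_iv|$. Concavity of $a$ therefore gives
$$k(|yv|)\le\sigma_y(v)\le a(|yv|),\qquad\text{where } k(z)=\tfrac12\big(a(z-1)+a(z+1)\big). \tag{2}$$
The function $k$ equals $a$ outside $(T-1,T+1)$. On that interval it is linear and larger than $1$.

In both versions, a location $x$ with $x(v)<1$ for some $v$ is a site with scores $a(|xv|)$. In the relaxed version, take $y^+=y^-=x$ and the first $i$ with $x(v_i)<1$.

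Let $\hat a=\min\{a,1\}$. In both versions $\sigma_y(v)\ge\hat a(|yv|)$. Since $\kappa m\geq1$, this implies
$$\sigma_y(v)\ge0\ \text{ if }|yv|\ge1,\qquad \sigma_y(v)\ge\min\{|yv|-1,\,1\}\ \text{ if }|yv|\le T+1. \tag{3}$$
We will also use the *gap inequality*: for $z,z'\in[0,L]$,
$$z+z'\ge2\ \text{ and }\ |z-z'|\le4\quad\Longrightarrow\quad \hat a(z)+\hat a(z')\ge0. \tag{4}$$
To prove it we may assume $z<1$. Then $z'-1\ge1-z$, and $\kappa(L-z')\ge\kappa(L-4)-z\ge1-z$.

### Groups

For $\tau=t-1+s$, put
$$A_\tau(y)=\sum_{i<t}\sigma_y(v_i)+s\,\sigma_y(v_t).$$
The site $y$ is *needy* at time $\tau$ if $A_\tau(y)<0$. Two sites $y,y'$ *touch in $V_t$* if $|yv|+|y'v|<2$ for some $v\in V_t$.

**Lemma 4.** *Let $y,y'$ be needy at a time $\tau\le t$. Either they touch in $V_t$, and hence $|yy'|<2$, or $|yy'|>4$.*

*Proof.* Some $v\in V_t$ has $\sigma_y(v)+\sigma_{y'}(v)<0$. Apply (4) to $|yv|$ and $|y'v|$. ∎

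So at each time, being at distance less than $2$ is an equivalence relation on the needy sites. Its classes are the *groups*. Sites in different groups are more than $4$ apart.

A *pivot* of a group at time $\tau$ is a member minimizing $A_\tau$. A pivot exists: minimize $A_\tau$ over the compact set of sites within distance $2$ of a fixed member.

## 3. The algorithm

Each group at an integer time carries a label, and each label names a cluster. When $u=v_t$ arrives, call the groups at time $t-1$ *old* and the groups at time $t$ *current*.

**Step 1: label the current groups.** For each current group $K$, choose a pivot $p$. Give $K$ the label of an old group $K^-$, using the first of the following rules that applies to some $K^-$.

- **(R1)** $K$ intersects $K^-$.
- **(R2)** Some group at a time in $(t-1,t)$ intersects both $K$ and $K^-$.
- **(R3)** Some $w\in K^-$ touches $p$ in $V_t$ and has $|wu|>T$ and $A_t(w)<1/3$.

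If no rule applies, give $K$ a fresh label.

**Step 2: place $u$.** If some pivot is within distance $T$ of $u$, put $u$ in the cluster of a nearest pivot's group. Otherwise make $u$ a permanent singleton.

In the original metric, the threshold in Step 2 is $1/2$.

**The algorithm is online.** Neediness up to time $t$, membership in groups (by Lemma 4), and the three rules depend only on the restrictions of sites to $V_t$. The restriction of a site that is needy by time $t$ is a site of the instance $V_t$. In the relaxed version this holds because, by (3), no member of $Y_i$ with $i>t$ is needy by time $t$.

Conversely, every site of the instance $V_t$ extends to $V$. Extend each of its defining functions $f$ by
$$f(v)=\min\Big\{L,\ \min_{v'\in V_t}\big(f(v')+|v'v|\big)\Big\}.$$
So the algorithm works with $V_t$ alone. For the analysis we extend each chosen pivot arbitrarily. Each step is effective, since it is a first-order statement over the reals.

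We record two facts.

**(F1)** *If (R1) does not apply to $K$, then $|yu|<1$ for all $y\in K$, and $u$ joins the cluster of $K$.*

Indeed, $A_{t-1}(y)\ge0>A_t(y)$, so $\sigma_y(u)<0$ and (3) gives $|yu|<1$. Every other pivot is then more than $3$ from $u$. In particular, (R1) fails for at most one current group.

**(F2)** *Different current groups receive different labels.*

Assume this for the old groups. By Lemma 4, two current groups cannot intersect the same old group. If $K$ inherits from $K^-$ by (R2) or (R3), then some site of $K$ is at distance less than $4$ from every site of $K^-$. So no other current group intersects $K^-$.

## 4. Analysis

Fix $C\subseteq V$ and write $G=G^C$.

### 4.1 An interpolation inequality

**Lemma 5.** *Let $y_1,y_2$ be sites with $|y_1y_2|<2$, and let $x\in X$ satisfy $|xy_2|\le T<|xy_1|$. There are $\alpha_1,\alpha_2\ge0$ with sum $1$, and $\lambda\in[1,3]$, such that at every time $\tau$*
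$$G_\tau(x)\ \ge\ \sum_{i=1}^2\alpha_i\big(G_\tau(y_i)-\lambda A_\tau(y_i)\big).$$

*Proof.* Choose the $\alpha_i$ so that $\alpha_1|xy_1|+\alpha_2|xy_2|=T$. We prove the inequality separately for the contribution of each $v\in V$. Put
$$z=|xv|,\qquad z_i=|y_iv|,\qquad \bar z=\alpha_1z_1+\alpha_2z_2,\qquad J=\sum_i\alpha_i\big(\lambda\sigma_{y_i}(v)-a(z_i)\big).$$
The triangle inequality gives $|z-T|\le\bar z\le z+T$. The cases $v\notin C$ and $v\in C$ require, respectively,
$$a(z)+J\ge0\qquad\text{and}\qquad b(z)+J\ge1-\bar z/T. \tag{5}$$

Let $h_1(r)=1+\kappa(r-T)$, $h_2(r)=2-r/T$ and $h=\min\{h_1,h_2\}$. Both parts of (5) follow from
$$J\ge h(\bar z), \tag{6}$$
as we now check.

- If $\bar z\le T$, then $a(z),b(z)\ge m-\bar z$. Moreover $m-\bar z+h(\bar z)=1-\bar z/T\ge0$.
- If $\bar z\ge T$, then $h(\bar z)=2-\bar z/T$. We have $b(z)\ge-1$ and $a(z)\ge\min\{\bar z-T-1,\,0\}\ge\bar z/T-2$.

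It remains to prove (6) with $\lambda$ independent of $v$.

*Relaxed version.* Take $\lambda=2.3$ and let $j=\lambda k-a$. By (2), $J\ge\alpha_1j(z_1)+\alpha_2j(z_2)$. The function $j$ is linear between consecutive columns of the following table.

| $r$ | $0$ | $2.3$ | $3.3$ | $4.3$ | $6.6$ |
|---|---|---|---|---|---|
| $j(r)$ | $-1.3$ | $1.69$ | $1.038\ldots$ | $2.083\ldots$ | $0$ |
| $h_1(r)$ | $-1.3$ | $0.303\ldots$ | $1$ | $1.696\ldots$ | |
| $h_2(r)$ | | $1.303\ldots$ | $1$ | $0.696\ldots$ | $0$ |

Thus $j\ge h_1$ on $[0,4.3]$ and $j\ge h_2$ on $[2.3,6.6]$. Since $|z_1-z_2|<2$, one of these intervals contains both $z_1$ and $z_2$. As $h_1$ and $h_2$ are affine, (6) follows.

*Exact version.* Let $\Delta=|y_1y_2|$, $\alpha=\min\{\alpha_1,\alpha_2\}$, $\delta=\alpha\Delta$ and $\varepsilon=1-\delta\in(0,1]$. Put
$$M=m-(1+\kappa)\,\delta(1-\delta/2)=m-\tfrac12(1+\kappa)(1-\varepsilon^2)\ \ge\ 0.96+0.82\varepsilon^2,$$
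and take $\lambda=1+1/M$. Let $\xi=z_1-z_2$, so that $|\xi|\le\Delta$. Define the concave function
$$\psi(r)=\alpha_1\,a(r+\alpha_2\xi)+\alpha_2\,a(r-\alpha_1\xi).$$
Then $J=\psi(\bar z)/M$, and $\bar z\ge\alpha(z_1+z_2)\ge\delta$. Since $h$ is linear on $[\delta,T]$ and on $[T,L]$, it suffices to check $\psi(r)\ge Mh(r)$ at three points.

- At $r=L$, both arguments of $a$ exceed $L-2>T$. So $\psi(L)=0=h(L)$.
- At $r=T$, we have $\psi(T)=m-(1+\kappa)\alpha_1\alpha_2|\xi|\ge M$, because $\alpha_1\alpha_2|\xi|\le\delta(1-\alpha)\le\delta(1-\delta/2)$.
- At $r=\delta$, both arguments are at most $\Delta<T$. So $\psi(\delta)=-\varepsilon$. Also $-h(\delta)=m-1-\kappa\delta\ge0.14+0.64\varepsilon$. Using $\varepsilon^3\ge\frac34\varepsilon-\frac14$, we get
$$-Mh(\delta)\ \ge\ 0.1344+0.6144\,\varepsilon+0.5248\,\varepsilon^3\ \ge\ 0.0032+1.008\,\varepsilon\ >\ \varepsilon .$$

This proves (6). ∎

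### 4.2 The invariant

Let $\eta(r)=0$ for $r<1$, and $\eta(r)=\min\{1,\kappa r\}$ for $r\ge1$. Define
$$\Psi_\tau(x,y)=G_\tau(x)+\eta(|xy|)\,A_\tau(y).$$
A group $K$ at time $\tau$ is **good** (for $C$) if
$$\Psi_\tau(x,y)\ge0\quad\text{for all } y\in K\text{ and } x\in X\text{ with }|xy|\le T .$$
In that case $G_\tau(x)\ge0$ for every $x$ within distance $T$ of a site of $K$.

Let $K$ be a group at time $\tau$ with pivot $p$, and let $|xp|\le T$. The *critical site* $y_x$ minimizes $\eta(|xy|)A_\tau(y)$ over all $y\in K$ with $|xy|\le T$. We choose $y_x=p$ whenever $p$ is a minimizer. Otherwise the infimum is negative, and it is attained on the compact set of sites with $1\le|xy|\le T$ and $|yp|\le2$.

Since $p$ minimizes $A_\tau$ on $K$,
$$\eta(|xy_x|)\ge\eta(|xp|),\qquad\text{and}\qquad y_x=p\ \text{ if }\ |xp|\ge1/\kappa. \tag{7}$$

**Lemma 6.** *If $\Psi_\tau(x,y_x)\ge0$ for all $x$ with $|xp|\le T$, then $K$ is good.*

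*Proof.* By the choice of $y_x$, the required inequality holds for all pairs $(x,y)$ with $|xp|\le T$. In particular $G_\tau\ge0$ on $K$.

Now let $y\in K$ and $|xy|\le T<|xp|$. Lemma 5 applied to $p$ and $y$ gives
$$G_\tau(x)\ge-\lambda\big(\alpha_1A_\tau(p)+\alpha_2A_\tau(y)\big)\ge-A_\tau(y).$$
Hence $\Psi_\tau(x,y)\ge0$. ∎

### 4.3 One arrival

Let $u=v_t$, and let $K$ be a group with pivot $p$ at some time in $(t-1,t]$. Call $u$ *admissible* for $(K,p)$ if one of the following holds:

1. $u\in C$ and $|up|\le\max\{T,3\}$;
2. $u\notin C$ and $|up|>T$;
3. $u\notin C$ and $|up|+|uy|>4$ for all $y\in K$.

If $K$ is a current group and $C$ is the cluster named by its label, then $u$ is admissible. By (F2), the only case to check is that $u$ joined another group whose pivot $q$ has $|uq|\le|up|$. In that case $|up|+|uy|\ge|qy|>4$ for every $y\in K$.

**Lemma 7.** *If $u$ is admissible for $(K,p)$ and $|xp|\le T$, then $\tau\mapsto\Psi_\tau(x,y_x)$ is nondecreasing on $[t-1,t]$. Here $y_x$ is the critical site in $K$, held fixed as $\tau$ varies.*

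*Proof.* Write $y=y_x$, $\eta=\eta(|xy|)$ and $z=|xu|$. We must show that $\gamma_x(u)+\eta\,\sigma_y(u)\ge0$.

*Case 1: $u\in C$ and $z\le L-1$.* Here $b(z)\ge0$, so we may assume $\eta\,\sigma_y(u)<0$. Then $\theta=|xy|$ lies in $[1,T]$, and $r=|yu|<1$. Since $\theta-r\le z\le T+r$, (3) gives
$$b(z)\ \ge\ \min\{\kappa(\theta-r),\,m-r\}\ \ge\ \min\{\kappa\theta,1\}\,(1-r)\ \ge\ -\eta\,\sigma_y(u).$$

*Case 2: $u\in C$ and $z>L-1$.* Then $|xp|\ge z-|up|>\min\{m,L-4\}\ge1/\kappa$. By (7), $y=p$ and $\eta=1$. Since $z-T\le|up|\le T+1$, (3) gives
$$\sigma_p(u)\ge\min\{z-T-1,\,1\}\ge z-L+1=-b(z).$$

In the remaining cases $u\notin C$, and admissibility implies $|up|>2$.

*Case 3: $u\notin C$ and $|xp|\ge1/\kappa$.* Again $y=p$ and $\eta=1$. The numbers $z$ and $|up|$ have sum greater than $2$ and differ by at most $T<4$. Apply (4).

*Case 4: $u\notin C$ and $|xp|<1/\kappa$.* We first show that $z+|uy|\ge2$.

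- Under condition 2, $z>T-1/\kappa\ge1$ and $|uy|>T-2$. The sum exceeds $L-2-1/\kappa\ge2$.
- Under condition 3, $z+|uy|\ge|up|-|xp|+|uy|>4-1/\kappa>2$.

Since $|xy|\le T$, (4) gives $a(z)+\sigma_y(u)\ge0$. If $z\ge1$, then also $a(z)\ge0$, and we are done because $0\le\eta\le1$.

So let $z<1$. Condition 2 is then impossible, so condition 3 holds. Put $r=|xp|-1$ and $s=1-z$. From $|xp|+z\ge|up|>2$ we get $0<s<r<1$. Moreover $|uy|\le T+1$ and
$$|uy|-1>3-|up|\ge3-|xp|-z=1-r+s.$$
Hence $\sigma_y(u)\ge1-r+s>0$ by (3). By (7), $\eta\ge\kappa|xp|=|xp|-|xp|/T\ge r$. Therefore
$$a(z)+\eta\,\sigma_y(u)\ \ge\ -s+r(1-r+s)=(1-r)(r-s)\ \ge\ 0.\qquad∎$$

**Lemma 8.** *Let $t-1\le\tau_0<\tau_1\le t$. Let $K_0$ and $K_1$ be intersecting groups at times $\tau_0$ and $\tau_1$, and let $p$ be a pivot of $K_1$. If $K_0$ is good and $u$ is admissible for $(K_1,p)$, then $K_1$ is good.*

*Proof.* Fix $w\in K_0\cap K_1$. By linearity, $w$ is needy throughout $[\tau_0,\tau_1]$. Let $|xp|\le T$, and let $y=y_x\in K_1$. By Lemmas 6 and 7, it suffices to find $\tau\in[\tau_0,\tau_1]$ with $\Psi_\tau(x,y)\ge0$.

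Suppose first that $|xw|\le T$. Then $G_{\tau_0}(x)\ge0$. Since $|yw|<2$, either $A_{\tau_0}(y)\ge0$ or $y\in K_0$. In both cases $\Psi_{\tau_0}(x,y)\ge0$.

Lemma 7 then also gives $G_{\tau_1}(x)\ge0$ for these $x$. They include the position of every site of $K_1$. By linearity, $G_\tau\ge0$ on $K_1$ for all $\tau\in[\tau_0,\tau_1]$.

Now suppose that $|xw|>T$. If $y\in K_0$, take $\tau=\tau_0$. Otherwise $A_{\tau_0}(y)\ge0$, so there is $\tau\in[\tau_0,\tau_1)$ with $A_\tau(y)=0$. Lemma 5 applied to $w$ and $y$ gives $\Psi_\tau(x,y)=G_\tau(x)\ge0$. ∎

### 4.4 All groups are good

**Proposition 9.** *At every integer time, every group is good for the cluster named by its label.*

*Proof.* We use induction on $t$. There are no groups at time $0$. Let $K$ be a current group with pivot $p$ and cluster $C$.

**Rule (R1).** Apply Lemma 8.

In all other cases, $A_{t-1}\ge0$ on $K$. By (F1), $u\in C$ and every site of $K$ is at distance less than $1$ from $u$.

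**Rule (R2).** The intermediate group contains a site of $K$, so its pivot is within distance $3$ of $u$. Thus $u$ is admissible for it. Apply Lemma 8 twice.

For the last two cases, put $H=-A_t(p)$. Then $H\le-\sigma_p(u)\le1-|up|$. Suppose that a site $w$ touches $p$ in $V_t$ and has $|wu|>T$. Then $T<|wu|<2+|up|<3$. This is possible only in the exact version, and it implies
$$H<3-T<0.22,\qquad b(|wu|)>L-4>1.56,\qquad 1-|wu|/T>-0.08. \tag{8}$$

**Rule (R3).** Let $w$ be the site in the rule, and let $|xp|\le T$. If $|xw|\le T$, then $G_{t-1}(x)\ge0$ because $K^-$ is good. So $\Psi_{t-1}(x,y_x)\ge0$, and Lemma 7 gives $\Psi_t(x,y_x)\ge0$. In particular $G_t(p)\ge0$.

By (8), $G_t(w)=G_{t-1}(w)+b(|wu|)>1.56$. So if $|xw|>T$, Lemma 5 applied to $w$ and $p$ gives
$$G_t(x)\ \ge\ \alpha_1(1.56-\lambda/3)+\alpha_2\lambda H\ \ge\ H.$$
Again $\Psi_t(x,y_x)\ge0$. By Lemma 6, $K$ is good.

**Fresh label.** Now $C\cap V_{t-1}=\emptyset$, so
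$$G_{t-1+s}(x)=G^\emptyset_{t-1+s}(x)+s\,(1-|xu|/T). \tag{9}$$
Let $|xp|\le T$ and $y=y_x$. By Lemmas 6 and 7, it suffices to find $\tau\in[t-1,t]$ with $\Psi_\tau(x,y)\ge0$.

If $G^\emptyset_{t-1}(x)\ge0$, take $\tau=t-1$. Otherwise $x$ is a site with $A_\tau(x)=G^\emptyset_\tau(x)$ for all $\tau$, and it belongs to an old group. There are two possibilities.

- *$|xu|\le T$.* Choose $\tau\in[t-1,t)$ with $A_\tau(y)=0$. If $x$ were needy at time $\tau$, then $x$ and $y$ would both be needy slightly later. They would lie in one group since $|xy|<4$, and (R2) would apply. So $A_\tau(x)\ge0$, and (9) gives $\Psi_\tau(x,y)\ge0$.

- *$|xu|>T$.* Then $|xp|>m\ge1/\kappa$, so $y=p$ and $\eta(|xy|)=1$. If $x$ does not touch $p$ in $V_t$, summing (4) over $V_{t-1}$ gives $\Psi_{t-1}(x,p)\ge0$. If it does, then $A_t(x)\ge1/3$ because (R3) does not apply. By (8) and (9), $\Psi_t(x,p)>1/3-0.08-0.22>0$. ∎

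**Proof of the cost bounds in Theorems 1 and 2.** Suppose that $u=v_t$ joins the cluster $C$ of a pivot $p$. Then $|up|\le T$, so $G^C_t(u)\ge0$ by Proposition 9. Since $b(0)=0$, we get $G^C_{t-1}(u)\ge0$.

Suppose instead that $u$ becomes a permanent singleton. Then the site $u$ is not needy at time $t$, since otherwise it would be within distance $2$ of a pivot. Hence $G^\emptyset_{t-1}(u)=A_t(u)+1\ge0$.

In both cases this is the claimed bound for $v_t$. Summing over the arrivals so far gives cost at most $c\cdot\mathrm{OPT}$. ∎

## 5. Polynomial running time

We now implement the relaxed version on the instance $V_t$. We use the theorem of Grötschel, Lovász and Schrijver [6]: a submodular set function given by a value oracle, with rational values of polynomial bit length, can be minimized in polynomial time. The reduction is Topkis's partial minimization argument [10].

**Lemma 10.** *For rational $\tau$, a vertex of $Y_i$ minimizing $A_\tau$ can be found in polynomial time. The same holds after adding the constraint $y(u)\le1$ or $y(u)\ge1$.*

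*Proof.* Use the variables $\xi=(y^+,-y^-)$. Every constraint bounds one variable or a difference of two variables. So the feasible polytope is closed under coordinatewise maximum and minimum. We may assume it is nonempty.

The objective has the form $\sum_r\min\{\ell_{r,0}(\xi_r),\ell_{r,1}(\xi_r)\}$ with affine $\ell_{r,0},\ell_{r,1}$. Index them so that $\ell_{r,1}-\ell_{r,0}$ is nonincreasing. For a set $S$ of coordinates, let
$$F(S)=\min_\xi\Big(\sum_{r\in S}\ell_{r,1}(\xi_r)+\sum_{r\notin S}\ell_{r,0}(\xi_r)\Big).$$
This is a linear program, and the minimum we seek is $\min_SF(S)$.

Let $\xi$ and $\xi'$ be optimal for $S$ and $S'$. Use $\xi\vee\xi'$ for $S\cup S'$ and $\xi\wedge\xi'$ for $S\cap S'$. A coordinate in both sets or in neither contributes the same total as before. A coordinate in exactly one set contributes no more, because $\ell_{r,1}$ now receives the larger argument. Hence $F$ is submodular. Minimize $F$ and take an optimal vertex of the corresponding linear program. ∎

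**Groups and pivots.** Each $Y_i$ has diameter at most $2$, so its needy sites lie in one group. Minimize $A_\tau$ over every $Y_i$, and sort the needy minimizers into groups by testing which of them touch. This yields a pivot for every group at time $\tau$. The group of any other needy site is found by testing which pivot it touches.

**Rule (R1).** By (2) and (3), a site is needy at both $t-1$ and $t$ exactly when one of the following holds:

- $y(u)\le1$ and $A_{t-1}(y)<0$;
- $y(u)\ge1$ and $A_t(y)<0$.

Lemma 10 finds such a site in every $Y_i$ that contains one. This identifies all intersections between old and current groups.

**Rule (R2).** Suppose that (R1) fails for $K$. Let $P$ be the union of the polytopes $\{y\in Y_i:y(u)\le1\}$. On $P$, the function $A_\tau$ is nonincreasing in $\tau\in[t-1,t]$. By (F1) and Lemma 4, $K$ is exactly the set of sites of $P$ that are needy at time $t$.

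Let $\tau^*$ be the infimum of the times in $[t-1,t]$ at which some site of $K$ is needy. Since $A_\tau$ is concave on each polytope, $\tau^*$ is the zero of $\tau\mapsto A_\tau(y^*)$ for some vertex $y^*\in K$. These zeros are rationals of polynomial bit length, so distinct ones differ by at least $2^{-\mathrm{poly}}$. Binary search with Lemma 10 finds a time after $\tau^*$ that is closer to it than this gap. A minimizing vertex at that time gives $y^*$ and $\tau^*$.

We claim that (R2) applies if and only if one of the pivots $q$ at time $\tau^*$ touches $y^*$ in $V_t$.

Suppose that $x\in K^-$ and $y\in K$ lie in one group at some time in $(t-1,t)$. Then $x$ is needy at $\tau^*$, and $|xy^*|<4$. Let $q$ be the pivot of its group at time $\tau^*$. Slightly after $\tau^*$, the sites $x,q,y^*$ are all needy, so they lie in one group. Hence $q$ touches $y^*$.

Conversely, suppose that $q$ touches $y^*$. Then they lie in one group slightly after $\tau^*$. By the definition of $\tau^*$ we have $q\notin K$, so $q$ is not needy at time $t$. By linearity it is needy at time $t-1$, and (R2) applies to its old group.

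**Rule (R3)** never applies in the relaxed version, as shown just before (8).

This completes the proof of Theorem 2. ∎

## 6. Lower bounds

We return to the unscaled metric $d$. For a sequence of points $W$, a further point $x$ and a set $C$, put
$$\operatorname{cost}_W(x,C)=\sum_{v\in W}(1-d(x,v))-\sum_{v\in W\cap C}(1-2d(x,v)).$$
This is what $x$ pays to $W$ if it joins $C$.

**Lemma 11.** *Run a $c$-competitive algorithm on $W$. For every point $x$ extending the metric,*
$$\mathbb E\min_C\operatorname{cost}_W(x,C)\le c\sum_{v\in W}\mu(d(x,v)),$$
*where $C$ ranges over the algorithm's clusters and the empty set.*

*Proof.* Continue the input with $Q$ copies of $x$. Each copy pays at least $\min_C\operatorname{cost}_W(x,C)$. Offline, put all copies in one cluster with the points $v$ that have $d(x,v)\le1/2$. This costs at most $Q\sum_v\mu(d(x,v))+|W|^2$. Let $Q\to\infty$. ∎

### Proof of Theorem 3(a)

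The input moves along a line with exponentially growing density. We show that the algorithm can neither switch clusters nor keep one cluster forever. Suppose that a deterministic algorithm is $c$-competitive for $c=7/3$.

**Three integrals.** Let $g=5/3$ and $\rho(r)=\min\{\frac12,1-r\}$. Define
$$I[f]=\int_{-\infty}^{0.17}e^{gs}f(\min\{1,|s|\})\,ds .$$
With $\beta=e^{-5/6}$ and $R=1-\frac{43}{60}e^{17/60}$, direct integration gives
$$
\begin{aligned}
g^2I[\mu]&=(1-\beta)^2+R=0.36827\ldots,\\
g^2I[r]&=1-\beta^2+R=0.85971\ldots,\\
g^2I[\rho]&=\tfrac56e^{17/60}-\beta+\beta^2=0.86056\ldots .
\end{aligned}
$$
Here $I[r]$ is the integral for the identity function. Since $\frac73\cdot0.3683<0.8594$, both $I[r]$ and $I[\rho]$ exceed $c\,I[\mu]$.

Let $N$ be a large multiple of $100$. Put $q=1+g/N$, $\ell=0.17N$ and $d_i=\min\{1,|i|/N\}$. The Riemann sums
$$I_N[f]=\frac1N\sum_{i\le\ell}q^if(d_i)$$
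converge to $I[f]$. So there is a constant $\zeta>0$ such that for all large $N$,
$$I_N[r]\ge c\,I_N[\mu]+\zeta,\qquad I_N[1-r]\ge I_N[\rho]\ge c\,I_N[\mu]+\zeta. \tag{10}$$

**The input.** For $i=1,\dots,B$, present a batch of $Zq^i$ points at position $i/N$. The integer $Z$ is chosen to make all batch sizes integers. For a set $C$, let $\phi_i(C)$ be the fraction of batch $i$ that lies in $C$, and put $\phi_i(C)=0$ for $i\le0$.

For $N\le j\le B-\ell$, apply Lemma 11 to the first $j+\ell$ batches and the point $x=j/N$. After division by $NZq^j$, the cost of joining $C$ is
$$P_j(C)=\frac1N\sum_{i\le\ell}q^i\Big((1-d_i)-\phi_{j+i}(C)(1-2d_i)\Big).$$
So there is a set $C_j$, either empty or a cluster of the algorithm's final partition, with
$$P_j(C_j)\le c\,I_N[\mu]. \tag{11}$$

**The cluster cannot change.** For disjoint sets $C,C'$ we have $\phi_i(C)+\phi_i(C')\le1$. Comparing term by term gives
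$$P_j(C)+P_j(C')\ge2I_N[\rho].$$

Also $|P_{j+1}(C)-P_j(C)|=O(1/N)$, uniformly in $j$, $B$ and $C$. Indeed, the total normalized mass is $O(1)$, and each distance changes by at most $1/N$. The normalization changes by the factor $q$, and the new batch has normalized mass $O(1/N)$.

If $C_j$ and $C_{j+1}$ were disjoint, (11) would therefore give $2I_N[\rho]\le2c\,I_N[\mu]+O(1/N)$. This contradicts (10) for large $N$. Fix such an $N$. Then all the sets $C_j$ equal one cluster $C$.

**One cluster is not enough.** Let $\bar\phi\in[0,1]$ be the average of $\phi_1(C),\dots,\phi_B(C)$. Since $\sum_{i\le\ell}|i|q^i<\infty$, the average of $P_j(C)$ over $N\le j\le B-\ell$ equals
$$(1-\bar\phi)\,I_N[1-r]+\bar\phi\,I_N[r]+O_N(1/B).$$
By (10), this exceeds $c\,I_N[\mu]$ for large $B$, contradicting (11). ∎

In this construction, the distance of a pair is the fraction of the $N$ shifted unit-interval partitions of $\frac1N\mathbb Z$ that separate it. So Theorem 3(a) also holds for online consensus clustering without recourse, even when the input partitions are known.

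### Proof of Theorem 3(b)

Let $W$ consist of $n$ points at mutual distance $D=1/\sqrt3$. Choose a random point $x$ as follows. Independently for each $v\in W$, set $d(x,v)=3D/2$ with probability $\pi=(\sqrt3-1)/2$, and $d(x,v)=D/2$ otherwise. Every outcome is a metric with values in $[0,1]$. Moreover
$$\mathbb E\,d(x,v)=\tfrac12,\qquad \mathbb E\,\mu(d(x,v))=(1-\pi)\tfrac D2+\pi\big(1-\tfrac{3D}2\big)=\sqrt3-\tfrac32 .$$

The algorithm's partition of $W$ is independent of $x$, so condition on it. The variables $1-2d(x,v)$ are independent, have mean zero, and are bounded by $1$ in absolute value. Put $F_C=\sum_{v\in C}(1-2d(x,v))$. Then
$$\mathbb E\max_CF_C\le\Big(\sum_C\mathbb E F_C^2\Big)^{1/2}\le\sqrt n .$$
Averaging Lemma 11 over $x$ gives $n/2-\sqrt n\le c\,n(\sqrt3-\frac32)$. Letting $n\to\infty$, we obtain
$$c\ \ge\ \frac1{2\sqrt3-3}=1+\frac2{\sqrt3}.\qquad∎$$
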